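\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}
\DeclareMathOperator{\li}{li}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ds}{\displaystyle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{A short proof of the Del\'eglise--Nicolas criterion\\
for the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g(n)$ be the largest order of a permutation of $n$ letters.
Del\'eglise and Nicolas proved that the Riemann hypothesis holds if and only
if $\log g(n)<\sqrt{\li^{-1}(n)}$ for every $n\ge1$. We give a short proof of
this equivalence that needs neither a computer nor any effective form of the
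prime number theorem. The method also yields their lower bounds for
$\sqrt{\li^{-1}(n)}-\log g(n)$ for all $n\ge2$, and their upper bounds for
$n\ge10^{16}$.
\end{abstract}

\section{Introduction}

For $n\ge1$, let $g(n)$ be the largest order of a permutation of $n$ letters.
Write $\ell(M)$ for the sum of the prime powers that exactly divide $M$.
Landau \cite{Lan} observed that
\begin{equation}\label{g}
g(n)=\max_{\ell(M)\le n}M
\end{equation}
and deduced that $\log g(n)\sim\sqrt{n\log n}$. Massias, Nicolas and Robin
\cite{MNR} found the much closer approximation $\sqrt{\li^{-1}(n)}$, where
$\li$ is the logarithmic integral. They showed that it exceeds $\log g(n)$ for
all large $n$ if the Riemann hypothesis is true, and that the difference
changes sign infinitely often if it is false. In answer to a question of Brent,
Del\'eglise and Nicolas removed the restriction to large $n$. The main result
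of their paper \cite{DN} is the following.

\begin{theorem}\label{thmmain}
The Riemann hypothesis is true if and only if
\begin{equation}\label{main}
\log g(n)<\sqrt{\li^{-1}(n)}\qquad\text{for all } n\ge1 .
\end{equation}
\end{theorem}

Their proof starts from the corresponding theorem for the squarefree analogue
$h(n)$ of $g(n)$, which is the subject of a separate article \cite{DNh}. For
$n\ge2.22\ldots\times10^{18}$, they estimate $g(n)/h(n)$ by means of sharp
effective bounds for $\theta(x)$ and $\sum_{p\le x}p^r$. For smaller $n$, a
computer runs through some $455$ million superchampion numbers. The converse
is quoted from \cite{MNR}.

We prove both implications directly. The explicit formula for $\psi$ gives
\eqref{main} for all $n\ge41$ at once, and one linear bound for $\log g(n)$
covers $5\le n\le40$. The numerical input consists of five values of $\li$
and a few values of elementary functions.

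The method also measures the gap in \eqref{main}. Following \cite{DN}, put
\[
a_n=\frac{\sqrt{\li^{-1}(n)}-\log g(n)}{(n\log n)^{1/4}}\quad(n\ge2),
\qquad c=\sum_\rho\frac1{|\rho(\rho+1)|}=0.0461\ldots,
\]
the sum being over the nontrivial zeros of $\zeta$, and let
$\ka=(2-\sqrt2)/3=0.19526\ldots$

\begin{theorem}\label{thman}
If the Riemann hypothesis is true, then
\begin{enumerate}[label=(\roman*)]
\item $a_n>1/9$ for $n\ge2$;
\item $\ds a_n\ge\ka-c-\frac{0.43\log\log n}{\log n}$ for $n\ge2$;
\item $\ds a_n\le\ka+c+\frac{1.02\log\log n}{\log n}$ for $n\ge10^{16}$;
\item $\ka-c\le\liminf a_n\le\limsup a_n\le\ka+c$;
\item as $n\to\infty$,
\[
(\ka-c)\Big(1+\frac{\log\log n+O(1)}{4\log n}\Big)\le a_n\le
(\ka+c)\Big(1+\frac{\log\log n+O(1)}{4\log n}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{coro}\label{coro}
If $(a_n)$ is bounded above or bounded below, the Riemann hypothesis is true.
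Hence any one of (i)--(v) is a criterion for it.
\end{coro}

\begin{rem}
These estimates are those of \cite[Theorem 1.1]{DN}, with $1/9$ in place of
$0.11104$. Two numerical complements in that theorem are \emph{not} reproved
here: that (iii) also holds for $19425\le n<10^{16}$, and that $a_n\le a_2$
for $n<10^{16}$ (for larger $n$ this follows from (iii)). Both concern finitely
many $n$ and are checked by computer in \cite{DN}. We have not repeated that
computation, and nothing below uses it. In \cite{DN} the right-hand side of
(ii) is followed by ``$>0$''. This must be read as $a_n>0$, since that side is
negative at $n=15$.
\end{rem}

Several of the ideas below are old. Superchampion numbers were adapted to
$g(n)$ by Nicolas \cite{Nic} from Ramanujan's superior highly composite numbers
\cite{Ram}. Our function $E$ is a variant of the expression
\[
\li(x^2)-\sum_{p^k\le x}\frac{p^k}{k}+\frac{x}{\log x}\,(\psi(x)-x),
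\]
whose oscillations are studied in \cite[Lemma C]{MNR}. The use of the convexity
of $\li(x^2)$, and the plan of the converse, also come from \cite{MNR}; see
\cite[\S2]{CT} for an account. As in \cite{MNR,DN}, inequality \eqref{main}
holds because the contribution $\ka$ of the squares of primes outweighs the
contribution $c$ of the zeros.

The simplification has three sources. First, we take the superchampion
parameter straight from $\li^{-1}(n)$, so that the proof of \eqref{main} never
has to locate $n$ among the superchampions. Second, we replace each prime power
$q$ that is a square by $2q$, which reduces the problem to a single integral of
$\psi(t)-\psi(\sqrt t)+\psi(\sqrt{t/2})$. Third, we start this integral at
$e^2$, the inflection point of $t/\log t$. The contribution of each zero then
has a bound with no secondary term (Lemma \ref{lemint}).

\subsection{Notation}

\begin{itemize}
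\item $p$ is a prime, $q=p^k$ ($k\ge1$) is a prime power, and
$\Lambda(q)=\log p$.
\item $\pi(x)=\sum_{p\le x}1$, $\theta(x)=\sum_{p\le x}\log p$ and
$\psi(x)=\sum_{q\le x}\Lambda(q)$.
\item $f(t)=t/\log t$, $X(u)=\sqrt{\li^{-1}(u)}$ and $u^+=\max(u,0)$.
\item $L=\log n$ and $\la=\log\log n$; $\gamma$ is Euler's constant.
\end{itemize}

\subsection{Plan of the article}

\begin{itemize}
\item Section \ref{secuse} gathers classical facts and two calculus lemmas.
\item Section \ref{secsup} introduces a function $E$ that controls
$X(n)-\log g(n)$ from both sides, and approximates it by an integral.
\item Section \ref{secE} estimates this integral under the Riemann hypothesis,
and shows that it oscillates otherwise.
\item Section \ref{secmain} proves Theorem \ref{thmmain}.
\item Section \ref{secan} proves Theorem \ref{thman} and Corollary \ref{coro}.
\end{itemize}

\section{Useful results}\label{secuse}

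\subsection{Classical theorems}

If $t>1$ is not a prime power, von Mangoldt's formula reads
\begin{equation}\label{expl}
\psi(t)=t-\lim_{T\to\infty}\sum_{|\Im\rho|\le T}\frac{t^\rho}{\rho}
-\log2\pi-\frac12\log(1-t^{-2}).
\end{equation}
The partial sums are uniformly bounded on compact subsets of $(1,\infty)$
(cf.\ \cite[Theorem 12.5]{MV}), so we may integrate term by term. We also have
$\sum_\rho2\Re(1/\rho)=2+\gamma-\log4\pi$ (cf.\ \cite[Chapter 12]{Dav}). Under
the Riemann hypothesis this gives
\begin{equation}\label{c}
c\le\sum_\rho|\rho|^{-2}=2+\gamma-\log4\pi<0.0462 .
\end{equation}

For the converse we need Chebyshev's estimates $\psi(t)=O(t)$ and
$\psi(t)-\theta(t)=O(\sqrt t)$, and Landau's lemma \cite[Lemma 15.1]{MV}: if
$\varphi\ge0$ is continuous and $\int_{e^2}^\infty\varphi(t)t^{-s}\,dt$ has a
finite abscissa of convergence $\sigma_c$, then this integral is holomorphic
for $\Re s>\sigma_c$ and is singular at $s=\sigma_c$.

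The following bounds of Rosser and Schoenfeld \cite[(3.6), (3.14), (3.35)]{RS}
are used only in Section \ref{secup}, and play no part in Theorem
\ref{thmmain}:
\begin{gather}
\pi(t)<1.26\,t/\log t\quad\text{and}\quad\psi(t)<1.04\,t\qquad(t>1),
\label{RS1}\\
\theta(t)>t\Big(1-\frac1{2\log t}\Big)\qquad(t\ge563).\label{RS2}
\end{gather}

\subsection{The function $t/\log t$}

For $t>1$ we have
\[
f'(t)=\frac1{\log t}-\frac1{\log^2t}\le\frac14,\qquad
f''(t)=\frac{2-\log t}{t\log^3t}.
\]
Thus $f$ increases on $[e,\infty)$ and is concave on $[e^2,\infty)$. Since
$f(2)=f(4)$, for an integer $m\ge2$ and $x\ge e^2$ the conditions $m\le x$ and
$f(m)\le f(x)$ are equivalent.

\begin{lem}\label{lemint}
For $x\ge e^2$ and $\sigma=\Re s\ge0$,
\[
\Big|\int_{e^2}^xt^sf'(t)\,dt\Big|\le\frac{x^\sigma f(x)}{|s+1|}.
\]
\end{lem}

\begin{proof}
Integrate by parts, and use $|t^s|\le x^\sigma$, $f'>0$ and $f''\le0$. The
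left-hand side is at most $x^\sigma/|s+1|$ times
\[
xf'(x)+e^2f'(e^2)-\int_{e^2}^xtf''(t)\,dt=f(x)+2e^2f'(e^2)-f(e^2).
\]
This equals $f(x)$, because $f'(e^2)=1/4$ and $f(e^2)=e^2/2$.
\end{proof}

\subsection{The logarithmic integral}

The function $\li$ maps $(1,\infty)$ increasingly onto $\mathbb R$. The series
$\li(e^u)=\gamma+\log u+\sum_{k\ge1}u^k/(k\cdot k!)$ gives
\begin{equation}\label{values}
\begin{gathered}
\li(2)=1.045\ldots,\qquad\li(4)=2.967\ldots,\qquad\li(e^2)=4.9542\ldots,\\
\li(e^4)=19.6308\ldots,\qquad\li(e^5)=40.1852\ldots
\end{gathered}
\end{equation}
The derivative of $\li(x^2)$ is $f(x)$. Its inverse function $X$ therefore
satisfies $X'=1/f(X)$, and \emph{$X$ is concave on $[\li(e^2),\infty)$}.

The next lemma is needed only for Theorem \ref{thman}.

\begin{lem}\label{lemX}
For $n\ge41$ we have $nL\le X(n)^2\le n(L+\la)$. Moreover,
$X(n)^2=n(L+\la+O(1))$.
\end{lem}

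\begin{proof}
We must show that $\li(nL)\le n\le\li(n(L+\la))$. At $n=41$ we have
$\li(nL)<\li(e^5)+(152.26-e^5)/5<41$ and
$\li(n(L+\la))>\li(e^5)+(206-e^5)/6>41$. For real $n\ge41$, the derivatives of
these two functions of $n$ are
\[
\frac{L+1}{L+\la}<1\qquad\text{and}\qquad
\frac{L+\la+1+1/L}{L+\la+\log(1+\la/L)}>1 .
\]
This proves the inequalities. Finally, with $v=X(n)^2$, the relation
$n=\li(v)=v/\log v+O(v/\log^2v)$ gives $v=n(\log v+O(1))=n(L+\la+O(1))$.
\end{proof}

\section{$\ell$-superchampion numbers}\label{secsup}

Throughout this section $x\ge e^2$, and no hypothesis is made on the zeros.

\subsection{Definition}

Put $\tau(p)=f(p)$ and, for $k\ge2$,
\begin{equation}\label{tau}
\tau(p^k)=\frac{p^k-p^{k-1}}{\log p}=k\Big(1-\frac1p\Big)f(p^k)\ge f(p^k).
\end{equation}
For every $M\ge1$ we have $\log M=\sum_{q\mid M}\Lambda(q)$ and
$\ell(M)=\sum_{q\mid M}\Lambda(q)\tau(q)$. Hence
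\begin{equation}\label{F}
f(x)\log M-\ell(M)\le F(x),\quad\text{where}\quad
F(x)=\sum_q\Lambda(q)\big(f(x)-\tau(q)\big)^+ .
\end{equation}
As $\tau(p^k)$ is nondecreasing in $k$, there is an integer $N_x$ whose prime
power divisors are exactly the $q$ with $\tau(q)\le f(x)$. It gives equality in
\eqref{F}, and is called an \emph{$\ell$-superchampion number}. Every prime
$p\le x$ divides $N_x$ and, by \eqref{tau}, every $q$ dividing $N_x$ is at most
$x$. For instance, $N_{e^2}=420$ and $\ell(420)=19$. In general,
$19\le\ell(N_x)\le x^2$.

\subsection{Convexity}

Define
\[
E(x)=x-\frac{\li(x^2)+F(x)}{f(x)} .
\]

\begin{lem}\label{lemE}
We have
\begin{gather}
\log g(n)\le x-E(x)\qquad\text{for }1\le n\le\li(x^2),\label{Ea}\\
X(\ell(N_x))-\log N_x\le E(x).\label{Eb}
\end{gather}
\end{lem}

\begin{proof}
Taking $M=g(n)$ in \eqref{F} gives \eqref{Ea}, since $\ell(g(n))\le n$. By
concavity, $X(u)\le x+(u-\li(x^2))/f(x)$ for $u\ge\li(e^2)$. Taking
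$u=\ell(N_x)=f(x)\log N_x-F(x)$ gives \eqref{Eb}.
\end{proof}

\subsection{Doubling the squares}

Let $q^*=2q$ if the prime power $q$ is a square, and $q^*=q$ otherwise. The
squares in question are the squares of all prime powers, so
\[
\psi^*(t):=\sum_{q^*\le t}\Lambda(q)=\psi(t)-\psi(\sqrt t)+\psi(\sqrt{t/2}).
\]
Replacing $\tau(q)$ by $f(q^*)$ in $F$ and $E$, we define
\[
F^*(x)=\sum_q\Lambda(q)\big(f(x)-f(q^*)\big)^+,\qquad
E^*(x)=x-\frac{\li(x^2)+F^*(x)}{f(x)} .
\]
The function $f(x)E^*(x)=xf(x)-\li(x^2)-F^*(x)$ is continuous. Away from the
integers, its derivative is $(x-\psi^*(x))f'(x)$. Therefore
\begin{equation}\label{int}
f(x)E^*(x)=C+\int_{e^2}^x\big(t-\psi^*(t)\big)f'(t)\,dt .
\end{equation}
Only $q=2,3,5,7$ contribute to $F^*(e^2)$, so
\[
C=\tfrac12e^2(e^2-\log210)+17-\li(e^4)=4.913\ldots
\]

\begin{lem}\label{lemcomp}
We have $\ds-\frac{2.1}{f(x)}\le E(x)-E^*(x)\le\psi(x)-\theta(x)$.
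\end{lem}

\begin{proof}
We estimate $f\cdot(E-E^*)=F^*-F$ term by term. The primes contribute $0$, and
so do the $q>x$. Any other $q$ contributes at most $\Lambda(q)f(x)$. This gives
the upper bound.

The contribution of $q=p^k$ is nonnegative when $\tau(q)\ge f(q^*)$. By
\eqref{tau}, this holds for $k=3$, where $q^*=q$. It holds for $k\ge4$, where
$\tau(q)\ge2f(q)\ge f(q^*)$. For $k=2$ it is equivalent to $2^{p-1}\ge p^2$,
which is true for $p\ge7$. The remaining terms $q=4,9,25$ lose at most
\[
\sum_{p\le5}\big(f(2p^2)\log p-p^2+p\big)
=0.666\ldots+0.841\ldots+0.570\ldots<2.1 .\qedhere
\]
\end{proof}

\section{Study of $E(x)$}\label{secE}

\subsection{Estimates under the Riemann hypothesis}

\begin{prop}\label{propRH}
If the Riemann hypothesis is true, then for $x\ge e^2$
\begin{align}
E(x)&\ge\Big(\ka-c-\frac{\ka}{\log x}\Big)\sqrt x-0.18\,x^{1/4}+1.74
-\frac{4.6}{f(x)},\label{Emin}\\
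E^*(x)&\le(\ka+c)\sqrt x+0.18\,x^{1/4}+1.84 .\label{Emax}
\end{align}
\end{prop}

\begin{proof}
Apply \eqref{expl} at $t$, $\sqrt t$ and $\sqrt{t/2}$. Since
$1-1/\sqrt2=3\ka/2$, we get, for nonintegral $t\ge e^2$,
\[
t-\psi^*(t)=\frac{3\ka}2\sqrt t+B(t)
+\sum_\rho\frac{t^\rho-(1-2^{-\rho/2})\,t^{\rho/2}}{\rho},
\]
where $B(t)=\log2\pi+\frac12\log(1-1/t-2/t^2)$ lies between $1.74$ and $1.84$.
We insert this in \eqref{int} and treat the three parts in turn.

Since $f'$ decreases and $\ka e^3/4<0.981$, the first part contributes at least
\[
\ka f'(x)(x^{3/2}-e^3)\ge\ka\Big(1-\frac1{\log x}\Big)\sqrt x\,f(x)-0.981 .
\]
By Lemma \ref{lemint}, it contributes at most $\ka\sqrt x\,f(x)$.

The constant $C$ and the term $B(t)$ together contribute at least
$C+1.74(f(x)-e^2/2)\ge1.74f(x)-1.516$. They contribute at most
$C+1.84(f(x)-e^2/2)\le1.84f(x)$.

By Lemma \ref{lemint} with $s=\rho$ and $s=\rho/2$, the modulus of the
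contribution of the zeros is at most
\[
f(x)\sum_\rho\Big(\frac{\sqrt x}{|\rho(\rho+1)|}
+\frac{2(1+2^{-1/4})\,x^{1/4}}{|\rho(\rho+2)|}\Big)
\le f(x)\big(c\sqrt x+0.18\,x^{1/4}\big).
\]
Here we used $|\rho+2|>|\rho+1|$ and \eqref{c}.

Adding the upper bounds gives \eqref{Emax}. Adding the lower bounds and using
Lemma \ref{lemcomp} gives \eqref{Emin}, as $0.981+1.516+2.1<4.6$.
\end{proof}

\subsection{Oscillations}

\begin{prop}\label{proposc}
Let $1/2<b<1$. If $E(x)/x^b$ is bounded above or bounded below on
$[e^2,\infty)$, then $\zeta(s)\ne0$ for $\Re s>b$.
\end{prop}

\begin{proof}
For $\Re s>1$, put
\[
V(s)=\int_{e^2}^\infty\frac{t-\psi^*(t)}{t^{s+1}}\,dt,\qquad
K(s)=\int_{e^2}^\infty\frac{t-\psi^*(t)}{t^{s+1}}\,f'(t)\,dt .
\]
Since $f'(t)\log^2t=\log t-1$, we have $K''=-V'-V$.

Recall that $\int_1^\infty\psi(t)t^{-s-1}dt=-\zeta'(s)/(s\zeta(s))$. As
$\psi^*(t)=\psi(t)+O(\sqrt t)$, it follows that $V(s)$ differs from
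\[
\frac1{s-1}+\frac{\zeta'(s)}{s\,\zeta(s)}
\]
by a function holomorphic for $\Re s>1/2$. So $V$ is meromorphic in this
half-plane. Its poles are simple, and they are exactly the zeros of $\zeta$
there. As $\zeta$ has no positive real zero, $V$ is holomorphic in a half-strip
$\Re s>1/2$, $|\Im s|<\eta$. Integrating twice, we continue $K$ to this
half-strip.

By Lemma \ref{lemcomp}, $E^*(t)=E(t)+O(\sqrt t)$. Hence, for some $A>0$ and some
choice of sign, $\varphi(t)=At^{b+1}\pm f(t)E^*(t)$ is nonnegative on
$[e^2,\infty)$. From \eqref{int} and an integration by parts,
\[
\int_{e^2}^\infty\frac{\varphi(t)}{t^{s+2}}\,dt
=\frac{Ae^{2(b-s)}}{s-b}\pm\frac{K(s)+Ce^{-2s-2}}{s+1}\qquad(\Re s>1).
\]
The right-hand side has no singularity on the real half-line $s>b$. By Landau's
lemma, the integral converges and is holomorphic for $\Re s>b$. Thus $K$, and
with it $V'+V$, is holomorphic for $\Re s>b$. But a zero of $\zeta$ in this
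half-plane would be a double pole of $V'+V$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secmain}

\subsection{Proof of \eqref{main} for $n\ge41$}

Assume the Riemann hypothesis, and put $x=X(n)$ and $y=x^{1/4}$. By \eqref{Ea}
and \eqref{Emin},
\begin{equation}\label{key}
X(n)-\log g(n)\ge\Big(\ka-c-\frac\ka{\log x}\Big)y^2-0.18\,y+1.74
-\frac{4.6}{f(x)} .
\end{equation}
From \eqref{values} we have $x>e^{5/2}$, so that $4.6/f(x)<0.95$ and
$\ka-c-\ka/\log x>0.07$. The right-hand side of \eqref{key} therefore exceeds
$0.07y^2-0.18y+0.79$. This trinomial has negative discriminant, so it is
positive.\qed

\subsection{Proof of \eqref{main} for $n\le40$}

For $n\le4$ we have $g(n)=n$. Also $X(1)>1$ and, by \eqref{values},
$X(2)>\sqrt2$ and $X(4)>X(3)>2$. Hence
\begin{equation}\label{small4}
X(n)-\log g(n)>0.6\qquad(1\le n\le4).
\end{equation}
Next, \eqref{F} with $x=e^2$ gives $\log g(n)\le\log420+2e^{-2}(n-19)$. The
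function $X(u)-\log420-2e^{-2}(u-19)$ is concave on $[\li(e^2),\li(e^5)]$, an
interval containing $[5,40]$. At the endpoints $X(u)$ equals $e$ and $e^{5/2}$,
and the function takes the values $0.479\ldots$ and $0.408\ldots$ Hence
\begin{equation}\label{small40}
X(n)-\log g(n)>0.4\qquad(1\le n\le40).
\end{equation}
So the Riemann hypothesis implies \eqref{main}.\qed

\subsection{Proof of the converse}

Assume \eqref{main}. Given $x\ge e^2$, put $n=\ell(N_x)$. Then $N_x\le g(n)$,
and \eqref{Eb} gives
\begin{equation}\label{conv}
E(x)\ge X(n)-\log g(n).
\end{equation}
Thus $E$ is positive, and Proposition \ref{proposc} applies for every
$b\in(1/2,1)$. The Riemann hypothesis follows.\qed

\section{Proof of Theorem \ref{thman} and Corollary \ref{coro}}\label{secan}

The Riemann hypothesis is assumed except in Section \ref{seccoro}.

\subsection{Proof of Theorem \ref{thman} (i)}

For $2\le n\le40$ we have $(nL)^{1/4}<3.5$, and \eqref{small40} gives
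$a_n>0.4/3.5>1/9$.

Let $n\ge41$, with $x$ and $y$ as in \eqref{key}. Since $y>e^{5/8}$ and
$f'\le1/4$, we have $f(y)\le y/4+2.53$. Hence
\[
\frac{\ka y^2}{\log x}=\frac\ka4\,yf(y)\le0.0123\,y^2+0.124\,y,
\]
and \eqref{key}, with $\ka-c>0.149$, yields
\[
X(n)-\log g(n)-\frac{y^2}9\ge0.025\,y^2-0.31\,y+1.74-\frac{4.6}{f(x)} .
\]
If $x\le e^3$, then $0.31y<0.66$ and $4.6/f(x)<0.95$. If $x>e^3$, we use
$0.025y^2-0.31y\ge-0.961$ and $4.6/f(x)<0.69$. In both cases the right-hand side
is positive. As $y^2\ge(nL)^{1/4}$ by Lemma \ref{lemX}, we get $a_n>1/9$.\qed

\subsection{Proof of Theorem \ref{thman} (ii)}

For $n=2,3$, the right-hand side of (ii) is less than $0.43$, while
\eqref{small4} gives $a_n>0.44$. For $4\le n\le e^9$ we have $\la/L>0.23$, so
the right-hand side is less than $1/9$ and (i) applies.

Let $n>e^9$. In \eqref{key}, use $y\le4y^2/(e\log x)$ and
$\ka+0.72/e<0.47$. Since $2\log x\ge L$ by Lemma \ref{lemX}, we obtain
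\begin{equation}\label{anmin}
a_n\ge\Big(\ka-c-\frac{0.94}L\Big)\Big(\frac{X(n)^2}{nL}\Big)^{1/4}.
\end{equation}
The first factor is positive and the second is at least $1$. It remains to note
that $0.43\la>0.43\log9>0.94$.\qed

\subsection{Proof of Theorem \ref{thman} (iii)}\label{secup}

We begin by sharpening the upper bound of Lemma \ref{lemcomp}.

\begin{lem}\label{lemcomp2}
For $x\ge e^2$,
\[
E(x)-E^*(x)\le\frac{\log2}2\,\pi\big(\sqrt{x/2}\big)+0.78\,x^{1/3}
+2.5\,x^{1/4}.
\]
\end{lem}

\begin{proof}
The term $q=p^2$ of $F^*(x)-F(x)$ can be positive only if $2p^2\le x$. It is
then at most
\[
p^2-f(2p^2)\log p=\frac{\log2}2f(2p^2)\le\frac{\log2}2f(x).
\]
The term $q=p^k$ with $k\ge3$ is at most $\Lambda(q)(f(x)-f(q))^+$, and here
$q>e^2$. These terms therefore add up to at most $\int_{e^2}^xS(t)f'(t)\,dt$,
where $S(t)=\sum_{k\ge3}\theta(t^{1/k})$.

We bound $S$ by values of $\psi$, in the manner of \cite{CP}. For every integer
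$j\ge0$ we have $(j-2)^+\le\lfloor j/3\rfloor+3\lfloor j/4\rfloor$. Take
$j=\lfloor\log t/\log p\rfloor$, multiply by $\log p$ and sum over $p$. With
\eqref{RS1}, this gives
\[
S(t)\le\psi(t^{1/3})+3\psi(t^{1/4})\le1.04\,t^{1/3}+3.12\,t^{1/4}.
\]
Now apply Lemma \ref{lemint} with $s=1/3$ and $s=1/4$.
\end{proof}

Let $n\ge10^{16}$, so that $L>36.84$ and $\la>3.6$. Let $\xi>e^2$ be the
smallest real number with $\ell(N_\xi)>n$. The ratio of the logarithms of two
distinct primes is irrational, so the only coincidence among the values of
$\tau$ is $\tau(2)=\tau(4)$. Thus, as $t$ reaches $\xi$, the number $N_t$ is
multiplied by a single prime $p\le\xi$. It follows that $\ell(N_\xi/p)\le n$
and $g(n)\ge N_\xi/\xi$. By \eqref{Eb},
\begin{equation}\label{gap}
X(n)-\log g(n)\le E(\xi)+\log\xi .
\end{equation}

Put $z=\sqrt{nL}\,\big(1+\frac{\la+3}{2L}\big)$, so that
$z\ge6\sqrt n\ge6\cdot10^8$. From \eqref{RS2}, Lemma \ref{lemX} and
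\eqref{main},
\[
\log N_z\ge\theta(z)>z\Big(1-\frac1L\Big)
\ge\sqrt{nL}\Big(1+\frac\la{2L}\Big)\ge X(n)>\log g(n).
\]
Hence $\ell(N_z)>n$, and so $\xi\le z$. By \eqref{gap}, \eqref{Emax} and Lemma
\ref{lemcomp2}, the difference $X(n)-\log g(n)$ is at most
\[
(\ka+c)\sqrt z+\frac{\log2}2\,\pi\big(\sqrt{z/2}\big)
+\big(0.78\,z^{1/3}+2.68\,z^{1/4}+1.84+\log z\big).
\]
By \eqref{RS1} and $\log\sqrt{z/2}\ge L/4$, the second term is at most
$1.24\sqrt z/L$. The last bracket is at most $1.31z^{1/3}$, and
$z^{-1/6}\le6^{-1/6}n^{-1/12}\le1.27/L$. The total is therefore less than
$(\ka+c+3/L)\sqrt z$, which gives
\begin{equation}\label{anmax}
a_n\le\Big(\ka+c+\frac3L\Big)\Big(1+\frac{\la+3}{4L}\Big).
\end{equation}
The first factor is less than $0.324$. Since $\la>3.6$, we conclude that
\[
a_n\le\ka+c+\frac{3+0.081(\la+3)}L\le\ka+c+\frac{1.02\,\la}L ,
\]
as required.\qed

\subsection{Proof of Theorem \ref{thman} (iv) and (v)}

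By Lemma \ref{lemX}, the second factor in \eqref{anmin} equals
$1+(\la+O(1))/(4L)$. So \eqref{anmin} and \eqref{anmax} give (v), and (v)
implies (iv).\qed

\subsection{Proof of Corollary \ref{coro}}\label{seccoro}

Let $A>0$ and $x\ge e^2$. If $a_n\ge-A$ for all $n\ge2$, then \eqref{conv}, in
which $n=\ell(N_x)\le x^2$, gives $E(x)\ge-A(2x^2\log x)^{1/4}$.

If $a_n\le A$ for all $n\ge2$, take $n=\lfloor\li(x^2)\rfloor\le x^2$. Since
$X'<1$, we have $x\le X(n)+1$. Then \eqref{Ea} gives
$E(x)\le1+A(2x^2\log x)^{1/4}$.

In either case Proposition \ref{proposc} applies for every $b\in(1/2,1)$, and
the Riemann hypothesis holds. Finally, each of (i)--(v) bounds $(a_n)$ on at
least one side.\qed

\begin{thebibliography}{99}

\bibitem{CT} W. Cavendish and J. Tsimerman, Towards an elementary formulation
of the Riemann hypothesis in terms of permutation groups, arXiv:2108.09570.

\bibitem{CP} N. Costa Pereira, Estimates for the Chebyshev function
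$\psi(x)-\theta(x)$, \emph{Math. Comp.} 44 (1985), 211--221.

\bibitem{Dav} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed.,
Springer, 2000.

\bibitem{DNh} M. Del\'eglise and J.-L. Nicolas, An arithmetic equivalence of
the Riemann hypothesis, \emph{J. Aust. Math. Soc.} 106 (2019), 235--273.

\bibitem{DN} M. Del\'eglise and J.-L. Nicolas, The Landau function and the
Riemann hypothesis, arXiv:1907.07664.

\bibitem{Lan} E. Landau, \"Uber die Maximalordnung der Permutationen gegebenen
Grades, \emph{Arch. Math. Phys.} (3) 5 (1903), 92--103.

\bibitem{MNR} J.-P. Massias, J.-L. Nicolas and G. Robin, \'Evaluation
asymptotique de l'ordre maximum d'un \'el\'ement du groupe sym\'etrique,
\emph{Acta Arith.} 50 (1988), 221--242.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number
Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{Nic} J.-L. Nicolas, Ordre maximal d'un \'el\'ement du groupe $S_n$ des
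permutations et ``highly composite numbers'', \emph{Bull. Soc. Math. France} 97
(1969), 129--191.

\bibitem{Ram} S. Ramanujan, Highly composite numbers, \emph{Proc. London Math.
Soc.} (2) 14 (1915), 347--409.

\bibitem{RS} J. B. Rosser and L. Schoenfeld, Approximate formulas for some
functions of prime numbers, \emph{Illinois J. Math.} 6 (1962), 64--94.

\end{thebibliography}
\end{document}
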